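\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[inner=30mm, outer=30mm, textheight=225mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\tri}{\mathcal{T}}

\title{A short proof that veering triangulations\\ admit strict angle structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hodgson, Rubinstein, Segerman and Tillmann proved that every veering triangulation has a strict angle structure, and Futer and Gu\'eritaud later found a constructive proof. We give a short proof directly from the definitions. It compares formal side lengths of cusp triangles, and needs no normal surfaces, no linear programming duality and no leading--trailing deformations.
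\end{abstract}

\section{Introduction}

A strict angle structure on an ideal triangulation is a positive solution to the linear part of Thurston's gluing equations. By work of Casson and Thurston, such a solution already forces the manifold to be hyperbolic (see \cite[Corollary 4.6]{lackenby}), so one would like combinatorial conditions that guarantee it. Hodgson, Rubinstein, Segerman and Tillmann~\cite{HRST} showed that Agol's veering condition~\cite{agol} does this, even in a weakened form that requires no coorientation of the faces.

\medskip

In this paper we give a short, self-contained proof of their theorem. Throughout, $\tri$ is an ideal triangulation of $M$, the interior of a compact oriented 3--manifold whose boundary components are tori. We work with the definitions of \cite{HRST}.

\begin{defn}
A {\bf taut angle structure} on $\tri$ gives angle $\pi$ to one pair of opposite edges in each tetrahedron (its {\bf $\pi$--edges}) and angle $0$ to the remaining four (its {\bf $0$--edges}), in such a way that exactly two of the angles around each edge of $\tri$ equal $\pi$.
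\end{defn}

\begin{defn}\label{def:veering}
A triangulation with a taut angle structure is {\bf veering} if its edges are coloured red and blue subject to the following rule. Seen from any vertex of any tetrahedron, the three edges at that vertex are, in anticlockwise order, a $\pi$--edge, a blue $0$--edge and a red $0$--edge.
\end{defn}

Thus the three pairs of opposite edges in a tetrahedron are the $\pi$--edges, the blue $0$--edges and the red $0$--edges. Each $\pi$--edge may have either colour. In Section~\ref{sec:proof} we prove the following, which is Theorem 1.5 of \cite{HRST}.

\begin{thm}\label{thm:main}
If $\tri$ is veering, then $\tri$ has a strict angle structure.
\end{thm}

We know of two earlier proofs. The original one uses the duality results of Kang--Rubinstein~\cite{KR} and Luo--Tillmann~\cite{LT} to reduce the problem to Tollefson's $Q$--matching equations~\cite{tollefson}. It then extracts a normal surface from a putative obstruction and rules it out by studying its quadrilaterals. Futer and Gu\'eritaud~\cite{FG} decompose the cusp tori into annuli called ladders, and apply the leading--trailing deformations of \cite{FGsurvey}. One deformation opens up the so-called hinge tetrahedra. The other tetrahedra are then opened up inductively, with a check at each stage that no angle becomes negative.

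\medskip

Our proof does not keep track of angles. We give each side of a cusp triangle a formal length, and compare lengths by a preorder in which the side facing the angle $\pi$ is longest by definition. A strict angle structure exists as soon as all cusp triangles are equilateral in this sense, and we show that they are by two chains of inequalities. No outside result is used.

\medskip

The closest earlier work is \cite{FG}. From it we take the local picture of the cusp (Lemma~\ref{lem:cusp}, proved again below) and the plan of treating hinges first. Our second chain of inequalities also runs along essentially the curve used in \cite[Lemma 4.2]{FG}. Our contribution is the comparison of formal lengths. It replaces the deformation theory and the inductive adjustment of angles, and it needs no global description of the cusp tori. Futer and Gu\'eritaud go on to bound the smallest angle from below, which we do not attempt.

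\section{Definitions}\label{sec:definitions}

\subsection{Ideal triangulations and angle structures}

The triangulation $\tri$ consists of finitely many coherently oriented tetrahedra, with their faces glued in pairs and their vertices removed. Self-identifications are allowed, so incidences are always counted with multiplicity, and neighbouring cells need not be distinct.

\begin{defn}
A {\bf strict angle structure} on $\tri$ assigns a positive angle to each pair of opposite edges in each tetrahedron, so that the three angles of a tetrahedron sum to $\pi$ and the angles around each edge of $\tri$ sum to $2\pi$.
\end{defn}

\subsection{Cusp triangles}

From now on $\tri$ is veering. A tetrahedron is a {\bf hinge} if its two $\pi$--edges have different colours.

\medskip

Truncating a vertex of a tetrahedron produces a {\bf cusp triangle}. The cusp triangles glue up along their {\bf sides} to form a closed oriented surface. Each vertex of this surface lies on an edge of $\tri$ and takes its colour, and each corner of a cusp triangle inherits an angle. We call the corner with angle $\pi$ the {\bf apex}, and the side facing it the {\bf base}. By Definition~\ref{def:veering}, the anticlockwise order of the corners is always
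\begin{equation}\label{eq:order}
\text{apex},\qquad \text{blue $0$--corner},\qquad \text{red $0$--corner}.
\end{equation}
A side is a {\bf rung} if its ends have different colours, and a {\bf pole side} otherwise. So each cusp triangle has one pole side and two rungs. One rung is the base. The other, which we call the {\bf second rung}, faces the $0$--corner that has the same colour as the apex.

\begin{lemma}[{compare \cite[Section 2]{FG}}]\label{lem:cusp}
In a veering triangulation:
\begin{enumerate}
\item[(i)] The gluings pair the bases with the second rungs.
\item[(ii)] Exactly two of the sides around each vertex are pole sides.
\item[(iii)] Each face of a tetrahedron contains exactly one $\pi$--edge, and the colour of this edge occurs twice in the face.
\end{enumerate}
\end{lemma}

\begin{proof}
Orient the boundary of each cusp triangle anticlockwise. By \eqref{eq:order} the base runs from blue to red, so the second rung runs from red to blue. The gluings preserve colours and reverse these orientations, which gives (i).

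At a red vertex, match each corner with the side that arrives at it. This is a bijection between the corners and the sides around the vertex. By \eqref{eq:order}, the side comes from a red vertex if the corner is an apex, and from a blue vertex if it is not. Exactly two of the corners are apexes, which gives (ii). At a blue vertex, use the departing sides instead.

Finally, a face contains one edge from each opposite pair: a red $0$--edge, a blue $0$--edge and a $\pi$--edge. This gives (iii).
\end{proof}

For a cusp triangle $t$, let $\phi(t)$ be its neighbour across the base, and let $t^*$ be its neighbour across the pole side. Then $t^{**}=t$, and by (i) the map $\phi$ is a permutation of the finite set of cusp triangles.

\section{From veering triangulations to angle structures}\label{sec:proof}

We recall the statement to be proved.

\begin{mainthm}
If $\tri$ is veering, then $\tri$ has a strict angle structure.
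\end{mainthm}

Let $V$ be the real vector space with basis the edges of $\tri$. For a tetrahedron $\sigma$, let $P_\sigma$, $R_\sigma$, $B_\sigma\in V$ be the sums of its two $\pi$--edges, its two red $0$--edges and its two blue $0$--edges respectively. For $u,v\in V$, write $u\preceq v$ if $v-u$ is a non-negative linear combination of the vectors
\[
R_\sigma-P_\sigma \quad\text{and}\quad B_\sigma-P_\sigma ,
\]
where $\sigma$ ranges over all tetrahedra. This relation is reflexive and transitive, and inequalities can be added. Write $u\sim v$ if $u\preceq v$ and $v\preceq u$; this is an equivalence relation. We call $\sigma$ {\bf equilateral} if $P_\sigma\sim R_\sigma\sim B_\sigma$.

\begin{lemma}\label{lem:criterion}
If every tetrahedron is equilateral, then $\tri$ has a strict angle structure.
\end{lemma}

\begin{proof}
The hypothesis gives $\sum_\sigma (R_\sigma+B_\sigma)\preceq\sum_\sigma 2P_\sigma$. Writing out the definition of $\preceq$ and moving all terms to one side, we obtain numbers $r_\sigma,b_\sigma\ge 1$ with
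\[
\sum_\sigma \bigl( r_\sigma(R_\sigma-P_\sigma)+b_\sigma(B_\sigma-P_\sigma)\bigr)=0 .
\]
In $\sigma$, put the angle $\varepsilon r_\sigma$ on the red $0$--edges, $\varepsilon b_\sigma$ on the blue $0$--edges and $\pi-\varepsilon r_\sigma-\varepsilon b_\sigma$ on the $\pi$--edges. These sum to $\pi$, and are all positive for small $\varepsilon>0$. The angle sum around an edge $e$ is the coefficient of $e$ in
\[
\sum_\sigma \bigl(\varepsilon r_\sigma R_\sigma+\varepsilon b_\sigma B_\sigma+(\pi-\varepsilon r_\sigma-\varepsilon b_\sigma)P_\sigma\bigr)=\pi\sum_\sigma P_\sigma .
\]
This coefficient is $2\pi$, since $e$ occurs exactly twice as a $\pi$--edge.
\end{proof}

Theorem~\ref{thm:main} is therefore a consequence of the next result.

\begin{prop}\label{prop:equilateral}
Every tetrahedron of a veering triangulation is equilateral.
\end{prop}

\begin{proof}
A side $s$ of a cusp triangle lies in a face of $\tri$, where it joins two edges $x,y$ and misses the third edge $z$. Define the {\bf length} of $s$ to be
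\[
\ell(s)=x+y-z\in V .
\]
This is the same for the two cusp triangles that share $s$.

Let $t$ be a cusp triangle of $\sigma$, with corners on the edges $e_1,e_2,e_3$, and put $S=e_1+e_2+e_3$. If $e_1'$ is the edge of $\sigma$ opposite $e_1$, then the side of $t$ facing the corner on $e_1$ has length $e_2+e_3-e_1'=S-(e_1+e_1')$. So the sides facing the apex, the red $0$--corner and the blue $0$--corner have respective lengths
\begin{equation}\label{eq:lengths}
S-P_\sigma,\qquad S-R_\sigma,\qquad S-B_\sigma .
\end{equation}
Write $h(t)$ for the length of the base of $t$. From \eqref{eq:lengths} we read off:

\medskip

\emph{Property ($*$): Every side $s$ of $t$ satisfies $\ell(s)\preceq h(t)$. The three sides of $t$ have equivalent lengths if and only if $\sigma$ is equilateral.}

\medskip

\emph{Claim 1: The two rungs of any cusp triangle have equivalent lengths, and every hinge is equilateral.}

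\medskip

The base of $t$ is a side of $\phi(t)$, so $h(t)\preceq h(\phi(t))$ by ($*$). Choosing $m\ge1$ with $\phi^m(t)=t$, we get
\[
h(t)\preceq h(\phi(t))\preceq\dots\preceq h(\phi^m(t))=h(t).
\]
Hence $h(t)\sim h(\phi(t))$. These are the lengths of the two rungs of $\phi(t)$, and $\phi$ is onto, so the first statement holds. By \eqref{eq:lengths}, it says that $R_\sigma\sim P_\sigma$ if some cusp triangle of $\sigma$ has a red apex, and that $B_\sigma\sim P_\sigma$ if one has a blue apex. A hinge has cusp triangles of both kinds, so Claim 1 follows.

In particular, $h$ takes equivalent values on any two triangles that share a rung. We now show the same for pole sides.

\medskip

\emph{Claim 2: For every cusp triangle $t$, some $\phi^k(t)$ lies in a hinge, and $h(t)\sim h(t^*)$.}

\medskip

Put $t_i=\phi^i(t)$; see Figure~\ref{fig:fan}. We assume that $t$ has a red apex; otherwise interchange the colours in what follows. In a triangle with a red apex, the two rungs meet at the only blue corner, which has angle $0$. So as long as their apexes are red, $t_0,t_1,\dots$ are consecutive triangles around a single blue vertex, each with angle $0$ there. That vertex also carries an angle $\pi$. Hence there is $k\ge0$ such that $t_0,\dots,t_k$ have red apexes and $t_{k+1}$ has a blue apex.

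\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.15]
\coordinate (x0) at (-3,0);
\coordinate (x1) at (-1,0);
\coordinate (x2) at (1,0);
\coordinate (x3) at (3,0);
\coordinate (b0) at (0,-2);
\coordinate (b1) at (3,-2);
\coordinate (c0) at (-1,1.7);
\coordinate (c1) at (2,1.7);
\draw (b0)--(x0) (b0)--(x1) (b0)--(x2) (b0)--(x3) (b1)--(x3);
\draw (c0)--(x0) (c0)--(x1) (c0)--(x2) (c1)--(x2) (c1)--(x3);
\draw[line width=1.8pt] (x0)--(x3) (b0)--(b1) (c0)--(c1);
\foreach \p in {x0,x1,x2,x3} {\fill[red] (\p) circle (3pt);}
\foreach \p in {b0,b1,c0,c1} {\filldraw[draw=blue,fill=white,thick] (\p) circle (3pt);}
\node at (-1.3,-0.7) {$t_0$};
\node at (0,-0.7) {$t_1$};
\node at (1.3,-0.7) {$t_2$};
\node at (2.2,-1.35) {$t_3$};
\node at (-1.6,0.65) {$t_0^*$};
\node at (-0.45,0.65) {$t_1^*$};
\node at (2,0.65) {$t_2^*$};
\node at (-2.35,-0.2) {\scriptsize $\pi$};
\node at (-0.68,-0.2) {\scriptsize $\pi$};
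\node at (1.18,-0.2) {\scriptsize $\pi$};
\node at (0.7,-1.8) {\scriptsize $\pi$};
\node at (-1.22,0.2) {\scriptsize $\pi$};
\node at (0.45,0.2) {\scriptsize $\pi$};
\node at (2.65,0.2) {\scriptsize $\pi$};
\node at (1.62,1.48) {\scriptsize $\pi$};
\end{tikzpicture}
\caption{An instance of Claim 2 with $k=2$. Red vertices are solid, blue vertices are hollow, and pole sides are thick. One can travel from $t_0$ to $t_k$, and from $t_0^*$ to $t_k^*$, crossing only rungs.}
\label{fig:fan}
\end{figure}

Consider the face containing the base of $t_k$. This side is the second rung of $t_{k+1}$, so it ends at the blue apex of $t_{k+1}$. By Lemma~\ref{lem:cusp}(iii) the face has two blue edges, and by (iii) again the tetrahedron of $t_k$ has a blue $\pi$--edge. It also has a red $\pi$--edge, through the apex of $t_k$, so it is a hinge. By Claim 1 and ($*$), the pole side $s$ of $t_k$ satisfies $\ell(s)\sim h(t_k)$.

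For $0\le i<k$, let $v$ be the red end of the base of $t_i$. By Lemma~\ref{lem:cusp}(ii), the pole sides divide the corners around $v$ into exactly two sectors. In both $t_i$ and $t_{i+1}$, each red corner lies between a rung and the pole side. So their two adjacent corners at $v$ make up one whole sector. The other sector then leads from $t_i^*$ to $t_{i+1}^*$ across rungs only, and so $h(t_i^*)\sim h(t_{i+1}^*)$. Applying ($*$) to the side $s$ of $t_k^*$, we obtain
\[
h(t)\sim h(t_k)\sim \ell(s)\preceq h(t_k^*)\sim h(t^*).
\]
The same argument applied to $t^*$ gives $h(t^*)\preceq h(t)$, and Claim 2 is proved.

\medskip

To finish, suppose that an equilateral tetrahedron $\sigma$ shares a face with a tetrahedron $\sigma'$. Two edges of this face have the same colour, so the face contains a pole side $s$, shared by cusp triangles $t$ of $\sigma$ and $t^*$ of $\sigma'$. By ($*$) and Claim 2 we have $\ell(s)\sim h(t)\sim h(t^*)$. Together with Claim 1, this shows that all three sides of $t^*$ have equivalent lengths, so $\sigma'$ is equilateral. Now hinges are equilateral, and by Claim 2 every tetrahedron can be reached from a hinge by crossing faces. Hence every tetrahedron is equilateral.
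\end{proof}

\begin{rmk}
The expression $x+y-z$ is classical when $x,y,z$ are numbers. If they are the edge weights of a normal curve, it is twice the number of normal arcs at a corner of a triangle. If they are logarithms of Penner's $\lambda$--lengths~\cite{penner}, it is minus the logarithm of the length of a horocyclic arc, up to normalisation. Sums of weights over opposite edges likewise appear in the dual linear programme of \cite{LT}. Working in $V$ with the preorder $\preceq$, rather than with numerical weights, is what makes a duality theorem unnecessary: each inequality above records an explicit non-negative combination, and Lemma~\ref{lem:criterion} adds these up to produce the angles.
\end{rmk}

\end{document}
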